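\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\eps{\varepsilon}
\newcommand\C{\mathcal C}
\newcommand\E{\mathbb E}
\DeclareMathOperator{\vol}{vol}

\title{Fractional Treewidth-Fragility\\ When Excluding an Induced Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph class is \emph{fractionally treewidth-fragile} if, for every $\eps>0$, its graphs can be brought to bounded treewidth by a random deletion that hits each vertex with probability at most~$\eps$.
This is the property behind Baker's approximation schemes.
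Dvo\v{r}\'ak [EJC~'16] conjectured that it follows from strongly sublinear separators.
We prove the conjecture for every hereditary class that excludes the induced subdivisions of some graph.

In particular, for all $H$ and $t$, the $K_{t,t}$-subgraph-free $H$-induced-minor-free graphs are fractionally treewidth-fragile.
We obtain a polynomial-time approximation scheme for \textsc{Max Weight Independent Set} on these graphs, where the best published scheme takes quasipolynomial time.
The main step turns a separation property of constellations, which Bonnet, Duhamel, and Hickingbotham used to study forest induced minors, into a random sampling argument.
\end{abstract}

\section{Introduction}

We show that the deletion principle behind Baker's technique holds in every weakly sparse class that excludes an induced minor.
Here a class is \emph{weakly sparse} if it excludes some biclique $K_{t,t}$ as a subgraph.

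Baker~\cite{Baker94} designed approximation schemes on planar graphs by deleting a small fraction of the breadth-first search layers and solving the rest exactly.
Dvo\v{r}\'ak~\cite{Dvorak16} isolated the property that makes this work.
A class $\C$ is \emph{fractionally treewidth-fragile} if for every $\eps>0$ there is an integer $q$ such that every $G\in\C$ admits a random set $X\subseteq V(G)$ for which
\begin{compactitem}
\item $\Pr[v\in X]\leq\eps$ for every $v\in V(G)$, and
\item $G-X$ always has treewidth at most $q$.
\end{compactitem}
He conjectured that every hereditary class with strongly sublinear separators has this property; see also \cite[Conjecture~1.4]{Munaro26}.
The two main published cases are proper minor-closed classes~\cite{DeVos04} and classes of bounded degree~\cite{Dvorak16}.

Weakly sparse classes that exclude an induced minor have strongly sublinear separators, but they need not fall under either case.
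The Pohoata--Davies grids~\cite{Pohoata14,Davies22} and the death stars~\cite{Bonamy24}, for instance, have unbounded degree and contain arbitrarily large clique minors.
Our main result covers these classes together with the two cases above.

\begin{theorem}\label{thm:main}
Let $\C$ be a hereditary class with strongly sublinear separators.
If there is a graph $H$ such that no member of $\C$ contains a subdivision of $H$ as an induced subgraph, then $\C$ is fractionally treewidth-fragile.
\end{theorem}

We prove it in the following weighted and algorithmic form.
Throughout, \emph{efficiently} means deterministically in time $f\cdot N^{O(1)}$, where $N$ is the input size and $f$ depends only on the class and on numerical parameters such as~$\eps$.

\begin{theorem}[weighted form of \cref{thm:main}]\label{thm:weighted}
Let $\C$ be as in \cref{thm:main}.
For every $\eps>0$ there is an integer $q$ with the following property.
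Given $G\in\C$ and positive vertex weights~$w$, one can efficiently find a set $X$ such that $w(X)\leq\eps\, w(V(G))$ and $G-X$ has treedepth at most~$q$.
\end{theorem}

For induced minors we get an exact characterization.

\begin{corollary}\label{cor:im}
A hereditary class that excludes some graph as an induced minor is fractionally treewidth-fragile if and only if it is weakly sparse.
\end{corollary}

To see this, note that excluding $H$ as an induced minor also excludes its induced subdivisions.
If the class is weakly sparse, its $n$-vertex graphs then have $O(n)$ edges~\cite{KO04}.
Korhonen and Lokshtanov~\cite{KL24} proved that $m$-edge $H$-induced-minor-free graphs have balanced separators of size $O_H(\sqrt m\log m)$; the logarithm was removed in~\cite{DRSW26}.
Hence \cref{thm:main} applies.
Conversely, take $\eps=1/4$ and a graph with a $K_{t,t}$ subgraph.
Some outcome of $X$ contains at most $t/2$ vertices of this subgraph, and so leaves treewidth at least~$t/2$.

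Bonnet and Hickingbotham~\cite{BH25} conjectured that \textsc{Max Independent Set} has a polynomial-time approximation scheme (PTAS) whenever an induced minor is excluded.
Bonnet and Chang~\cite{BC26} recently gave a quasipolynomial-time scheme, even with weights.
In weakly sparse classes, local search handles the unweighted problem~\cite{HQ17}, but the published schemes for the weighted problem are still quasipolynomial~\cite{Dvorak18,DL21,BC26}.
We settle the weighted problem in these classes.

\begin{corollary}\label{cor:ptas}
Let $\C$ be as in \cref{thm:main}; for instance, let $\C$ be the class of $K_{t,t}$-subgraph-free $H$-induced-minor-free graphs.
Then \textsc{Max Weight Independent Set} has a deterministic PTAS on $\C$, with running time $f(\eps)\cdot N^{O(1)}$.
\end{corollary}

At the end of the paper we efficiently build a list of sets $X$, each leaving bounded treedepth, such that every vertex lies in at most an $\eps$ fraction of them.
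One of these sets carries at most an $\eps$ fraction of the weight of an optimal solution.
It thus suffices to solve the problem exactly on each $G-X$ and keep the best answer.
The same list makes the approximation metatheorem of Dvo\v{r}\'ak and Lahiri~\cite{DL21} applicable to~$\C$.

\medskip

We mention some further related work.
For arbitrary hereditary classes with strongly sublinear separators, Dvo\v{r}\'ak obtained fragility with a treewidth bound polynomial in $\eps^{-1}\log n$~\cite{Dvorak18}.
He also found separators of small weight with very few exceptional vertices~\cite{Dvorak22}.
Fragility is known for classes of bounded comparable box dimension~\cite{DGLTU22}.
For induced minors, the closest result is due to Hickingbotham~\cite{Hickingbotham25}, who found Baker-type layerings under the assumption of bounded degree.
Our results are limited in two ways: they do not address Dvo\v{r}\'ak's conjecture for classes that contain an induced subdivision of every graph, nor the conjecture of Bonnet and Hickingbotham for dense classes.

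\subsection{Proof Outline}

Our starting point is the use of constellations by Bonnet, Duhamel, and Hickingbotham~\cite{BDH25}.
A \emph{constellation}, introduced in the \emph{Induced Subgraphs and Tree Decompositions} series (see~\cite{CHS16}), consists of pairwise non-adjacent paths and of independent \emph{star vertices}, each with a neighbor on every path.
Two observations drive the classification in~\cite{BDH25}.
First, each unused path can supply one more piece of a target graph without disturbing the pieces already built.
Second, Pohoata--Davies grids and death stars avoid some targets because the neighborhood of a star vertex separates other star vertices.

We play these observations against each other.
By the first, a class that excludes the induced subdivisions of $H$ must have many separations of the second kind.
Neighborhoods of star vertices are also cheap to delete on average, since the class is degenerate.
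In \cref{sec:sampling} we delete the neighborhoods of a random sample of vertices.
After a cheap cleanup, this destroys all large constellations whose paths are short.
The crucial point is that the bound on the number of star vertices does not depend on the meaning of ``short''.

In \cref{sec:ldd} we show that graphs with strongly sublinear separators can be cheaply cut into pieces that lie in balls of bounded radius.
In \cref{sec:depth} we combine the two steps.
The center of such a ball supplies an extra star vertex, so we can bound the treedepth by induction on the number of star vertices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sparse classes and treedepth}

Graphs are finite and simple.
A class is \emph{hereditary} if it is closed under taking induced subgraphs.
An \emph{induced minor} is obtained by deleting vertices and contracting edges.
Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.
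A \emph{weighted graph} is a graph $G$ with positive vertex weights $w$, and we write $w(G):=w(V(G))$.

A hereditary class has \emph{strongly sublinear separators} if, for some $\beta<1$, each of its $n$-vertex graphs has a set of $O(n^\beta)$ vertices whose deletion leaves components with at most $2n/3$ vertices.
A \emph{depth-$r$ minor} is a minor whose branch sets have radius at most~$r$.
We let $\nabla_r(\C)$ be the supremum of $|E(F)|/|V(F)|$ over the depth-$r$ minors $F$ of members of~$\C$.
The class has \emph{polynomial expansion} if $\nabla_r(\C)$ is bounded by a polynomial in~$r$.

\begin{theorem}[Dvo\v{r}\'ak and Norin~\cite{DN16}]\label{thm:DN}
A hereditary class has strongly sublinear separators if and only if it has polynomial expansion.
\end{theorem}

We use the bounded-degree case of the conjecture in the following form.

\begin{theorem}[Dvo\v{r}\'ak~\cite{Dvorak16}, with \cref{thm:DN}]\label{thm:degree}
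For every class $\mathcal D$ of bounded maximum degree and polynomial expansion there is an integer $b$ with the following property.
Every $J\in\mathcal D$ admits a random set $X$ such that $\Pr[v\in X]\leq1/4$ for every vertex $v$, and every component of $J-X$ has at most $b$ vertices.
\end{theorem}

Let $\prec$ be a total order on $V(G)$.
We denote by $W_\ell(v)$ the set of vertices $u$ that are joined to $v$ by a path with at most $\ell$ edges on which $u$ is the $\prec$-minimum.
In particular, $v\in W_\ell(v)$.

\begin{theorem}[\cite{Zhu09,Dvorak13} and \cite{Dvorak22}]\label{thm:order}
Let $\C$ have polynomial expansion and let $\ell\geq1$.
There is an integer $c$ such that, for every $G\in\C$, one can efficiently find an order $\prec$ with $|W_\ell(v)|\leq c$ for all~$v$.
Moreover, the graphs obtained from these ordered graphs by joining each $v$ to the rest of $W_\ell(v)$ form a class of polynomial expansion.
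\end{theorem}

A \emph{round} consists of deleting at most one vertex from each connected component of the current graph.
A set $L$ can be \emph{cleared in $q$ rounds} in $G$ if some sequence of $q$ rounds deletes every vertex of $L\cap V(G)$.
This property passes to induced subgraphs, by copying the deletions.
The \emph{treedepth} of $G$ is the least number of rounds needed to clear $V(G)$, and it is an upper bound on the treewidth.

From now on, $\C$ is a hereditary class of polynomial expansion.
We fix an integer $d\geq1$ such that all members of $\C$ are $d$-degenerate.
We orient each graph under consideration so that every vertex has at most $d$ out-neighbors.
Paths and connectivity ignore this orientation.

\subsection{Local constellations and rays}

We use a loose variant of constellations, in which extra edges are allowed and the paths are replaced by small connected sets.
An \emph{$r$-local $(s,m)$-constellation} in $G$ consists of a set $Z$ of $s$ \emph{star vertices} and of $m$ pairwise disjoint \emph{rows}.
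Each row is a non-empty connected subset of $V(G)\setminus Z$ that has at most $r$ vertices and contains a neighbor of every star vertex.

Fix $r\geq1$ and $G\in\C$.
Let $c$ and $\prec$ be given by \cref{thm:order} for $\ell=2r$, and write $W(v):=W_{2r}(v)$.
A \emph{ray from $v$ to $y$} is a $v$--$y$ path with at most $r$ edges such that $y\prec v$ and $v\prec u$ for every internal vertex~$u$.
Its \emph{body} is its vertex set without~$y$.
We let $S(v)$ be the set of vertices $y$ for which there is a ray from $v$ to~$y$.
Note that $S(v)\subseteq W(v)$, and that the bodies of the rays from $v$ avoid $S(v)$.

\begin{lemma}\label{lem:rays}
The following hold.
\begin{compactenum}[\rm(a)]
\item Each vertex $y$ is the maximum of at most $2^c$ sets that are contained in some $S(v)$.
\item Let $I\subseteq V(G)$, and for each $v\in I$ let $B_v$ be a union of bodies of rays from~$v$.
Then there are at least $|I|/c$ vertices $v\in I$ whose sets $B_v$ are pairwise anticomplete.
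\end{compactenum}
\end{lemma}

\begin{proof}
(a) Let $Y\subseteq S(v)$ have maximum $y$, and let $y'\in Y$.
Rays from $v$ to $y$ and to $y'$ form a $y$--$y'$ walk with at most $2r$ edges whose minimum is~$y'$.
Hence $Y\subseteq W(y)$.

(b) Suppose that $u\prec v$ and that $B_u$ and $B_v$ are not anticomplete.
Then $B_u\cup B_v$ contains a $v$--$u$ path with at most $2r-1$ edges, and its minimum is~$u$.
So $u\in W(v)\setminus\{v\}$, which leaves fewer than $c$ choices for~$u$.
Color $I$ greedily along $\prec$ with $c$ colors so that such pairs get distinct colors, and take a largest color class.
\end{proof}

\section{Breaking the Constellations}\label{sec:sampling}

In this section we also assume that no member of $\C$ contains an induced subdivision of~$H$.
We set $h:=|V(H)|$ and $k:=(d+1)h$.
Note that $k$ does not depend on~$r$.

For $Y\subseteq V(G)$, a ray to $y$ is \emph{$Y$-clear} if no vertex of its body has an out-neighbor in $Y\setminus\{y\}$.
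A set $Y\subseteq S(v)$ is \emph{free at $v$} if there is a $Y$-clear ray from $v$ to each $y\in Y$.
Subsets of free sets are free.

Informally, a free set is a set of star vertices whose neighborhoods do not separate one another from~$v$.
We first show that large free sets are rare.
As in~\cite{BDH25}, we spend one row on each piece of the target graph.

\begin{lemma}\label{lem:free}
Every set $Y$ of $k$ vertices is free at fewer than $m_0:=c(dk+h^2)$ vertices.
\end{lemma}

\begin{proof}
Suppose that $Y$ is free at $m_0$ vertices.
For each such vertex $v$ and each $y\in Y$, fix a $Y$-clear ray $P_{v,y}$ from $v$ to $y$.
Let $B_v$ be the union of the bodies of these rays.
By \cref{lem:rays}(b), we can keep $dk+h^2$ vertices $v$ whose sets $B_v$ are pairwise anticomplete.
The vertices of $Y$ have at most $dk$ out-neighbors in total, so at least $h^2$ of these sets contain none of them.
We keep only those.
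For each remaining $v$, the body of $P_{v,y}$ now has no neighbor at all in $Y\setminus\{y\}$.

As $G$ is $(d+1)$-colorable, $Y$ contains an independent set of size $h$, which we identify with $V(H)$.
Assign a distinct remaining vertex $v$ to each edge $yy'$ of $H$.
Take a shortest $y$--$y'$ path in the subgraph of $G$ induced by $V(P_{v,y})\cup V(P_{v,y'})$.
This path is induced, its interior lies in $B_v$, and its interior has no neighbor in $Y\setminus\{y,y'\}$.
These paths and $V(H)$ together induce a subdivision of $H$, a contradiction.
\end{proof}

The next proof uses a double counting in the style of Clarkson and Shor~\cite{CS89}; see also the sampling lemma of G\"artner and Welzl~\cite{GW01}.

\begin{lemma}\label{lem:break}
For every $\eps\in(0,1)$ there is $s$ such that for every $r$ there is $m$ with the following property.
Given a weighted graph $G\in\C$, one can efficiently find a set $X$ such that $w(X)\leq\eps\,w(G)$ and $G-X$ has no $r$-local $(s,m)$-constellation.
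\end{lemma}

\begin{proof}
Set $p:=\eps/(2d)$ and $s:=\lceil 2k/(p\eps)\rceil$.
Given $r$, let $c$, $\prec$, and $m_0$ be as above, and set $m:=s(c+2^cm_0)+1$.

Call $y$ \emph{exceptional for $v$} if it is the maximum of a $k$-element set that is free at~$v$.
By \cref{lem:rays}(a) and \cref{lem:free}, each $y$ is exceptional for at most $2^cm_0$ vertices.
Let $U(v)$ be the set of elements of $S(v)$ that are not exceptional for~$v$.
By definition,
\begin{equation}\label{eq:small}
\text{every subset of $U(v)$ that is free at $v$ has fewer than $k$ elements.}
\end{equation}

Let $Y$ contain each vertex of $G$ independently with probability~$p$.
Let $\Lambda(v)$ be the set of vertices $y\in U(v)$ such that some ray from $v$ to $y$ is $(Y\cap U(v))$-clear.
We define
\[
X:=\{v~:~v\text{ has an out-neighbor in }Y\}\ \cup\ \{v~:~|\Lambda(v)|\geq s\}.
\]

\begin{claim}
Every vertex $v$ satisfies $\Pr[v\in X]\leq\eps$.
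\end{claim}

\begin{proof}
The set $\Lambda(v)\cap Y$ is contained in $Y\cap U(v)$, so it is free at~$v$.
By~\eqref{eq:small}, it has fewer than $k$ elements.
The event $y\in\Lambda(v)$ depends only on $Y\setminus\{y\}$, and is thus independent of the event $y\in Y$.
Summing over $y\in U(v)$ gives
\[
p\cdot\E\,|\Lambda(v)|=\E\,|\Lambda(v)\cap Y|<k.
\]
By Markov's inequality, $\Pr[|\Lambda(v)|\geq s]\leq k/(ps)\leq\eps/2$.
The probability that $v$ has an out-neighbor in $Y$ is at most $dp=\eps/2$.
\end{proof}

\begin{claim}
For every outcome of $Y$, the graph $G-X$ has no $r$-local $(s,m)$-constellation.
\end{claim}

\begin{proof}
Suppose that it has one, with set of star vertices~$Z$.
Let $v_B$ be the minimum of each row~$B$; these vertices are distinct.
If $v_B\prec z$ for some $z\in Z$, then a path from $z$ to $v_B$ through $B$ shows that $v_B\in W(z)$.
This happens for at most $sc$ rows.
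For at most $s2^cm_0$ rows, some $z\in Z$ is exceptional for~$v_B$.
By the choice of $m$, some row $B$ is of neither kind.

For every $z\in Z$, there is then a ray from $v_B$ to $z$ whose body lies in $B$, and $z\in U(v_B)$.
Since $B$ avoids $X$, no vertex of $B$ has an out-neighbor in~$Y$.
These rays are therefore $(Y\cap U(v_B))$-clear, so $Z\subseteq\Lambda(v_B)$.
Hence $v_B\in X$, a contradiction.
\end{proof}

The first claim gives $\E\,w(X)\leq\eps\,w(G)$, so a suitable outcome exists.
To find one, note that clear rays are found by breadth-first search and that $S(v)$ has at most $2^c$ subsets.
Thus $U(v)$ can be computed efficiently.
The event $v\in X$ depends on at most $c+d$ of the random choices, so the method of conditional expectations applies.
\end{proof}

\section{Cutting into Balls}\label{sec:ldd}

This section and the next lemma after it only use that $\C$ is hereditary and has polynomial expansion.
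We need the following auxiliary statement.
We include a proof because we know of no published reference that covers it.

\begin{lemma}\label{lem:ldd}
For every $\delta\in(0,1)$ there is an integer $R\geq1$ with the following property.
Given a weighted graph $G\in\C$, one can efficiently find a set $X$ such that $w(X)\leq\delta\,w(G)$ and every component of $G-X$ lies in a ball of $G$ of radius~$R$.
\end{lemma}

We work with positive edge weights $\gamma$.
For $A\subseteq V(G)$, let $\partial A$ be the set of edges with exactly one end in~$A$.
Let $\vol(v):=\gamma(\partial\{v\})$ and $\vol(A):=\sum_{v\in A}\vol(v)$.

When $G$ has no isolated vertex, $(x_i)_{i\in\mathbb Z}$ denotes the stationary random walk on $G$.
That is, $\Pr[x_i=v]$ is proportional to $\vol(v)$, and the walk moves from $u$ to a neighbor $v$ with probability $\gamma(uv)/\vol(u)$.
Its law is invariant under shifts and reflections of time.

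With $r$, $c$, and $\prec$ as in \cref{sec:prelim}, call $u$ and $v$ \emph{linked} if $u=v$, $u\in S(v)$, or $v\in S(u)$.

\begin{lemma}\label{lem:walk}
Let $t\geq1$ and $r=3t$.
For some integer $\tau$ with $t\leq\tau\leq3t$, the vertices $x_0$ and $x_\tau$ are linked with probability at least $1/(40t^2)$.
\end{lemma}

\begin{proof}
Let $\mu_{-2},\mu_{-1},\mu_1,\mu_2$ be the $\prec$-minima of the walk during the time intervals $[-2t,-t]$, $[-t,0]$, $[0,t]$, $[t,2t]$, respectively.
Reflecting time around $t$ shows that $\Pr[\mu_2\preceq\mu_1]\geq1/2$.
Conditionally on $x_0$, the events $\mu_2\preceq\mu_1$ and $\mu_{-2}\preceq\mu_{-1}$ are independent and equally likely.
By Jensen's inequality, both hold with probability at least~$1/4$.

Suppose that both hold.
Let $\mu$ be the larger of $\mu_{-1}$ and $\mu_1$, and let $[a,a+t]$ be the corresponding interval.
Each of the two adjacent intervals contains a time at which the walk is at a vertex $\preceq\mu$.
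Let $i\leq a$ be largest with $x_i\preceq\mu$, and let $j\geq a+t$ be smallest with $x_j\preceq\mu$.
Then $t\leq j-i\leq3t$, and every vertex visited strictly between times $i$ and $j$ is $\succeq\mu$.
If $x_i\neq x_j$, this part of the walk contains a ray from the larger of $x_i,x_j$ to the smaller.
So $x_i$ and $x_j$ are linked.

There are at most $\binom{4t+1}{2}\leq10t^2$ possible pairs $(i,j)$.
One of them occurs with probability at least $1/(40t^2)$, and we conclude by stationarity.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $r\geq1$ and $\kappa:=\lfloor2\nabla_r(\C)\rfloor+1$.
There is an integer $\rho$ such that every $G\in\C$ admits a random partition of $V(G)$ with the following properties.
Two vertices in the same part are at distance at most $\rho$ in $G$, and any two linked vertices lie in the same part with probability at least $1/(4\kappa)$.
\end{lemma}

\begin{proof}
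Enumerate each $S(v)$ as $y_1(v)\prec y_2(v)\prec\cdots$.
For fixed $i<\kappa$, the pairs $vy_i(v)$ form a forest, since each vertex has at most one smaller neighbor in it.
A forest is the union of two star forests.
The components of these spanning star forests give $2(\kappa-1)$ partitions of $V(G)$, in which two vertices of the same part are at distance at most $2r$ in~$G$.

Let $J$ be the graph on $V(G)$ formed by the remaining pairs $vy_i(v)$, with $i\geq\kappa$.
We bound its maximum degree.
Every vertex has at most $c$ smaller neighbors in~$J$.
Now let $v$ be a larger neighbor of $y$.
Then $Y:=\{y_1(v),\dots,y_{\kappa-1}(v),y\}$ is a $\kappa$-element subset of $S(v)$ with maximum~$y$.
By \cref{lem:rays}(a), there are at most $2^c$ such sets for a given~$y$.

Each such set $Y$ is contained in $S(v)$ for fewer than $c\kappa$ vertices~$v$.
Otherwise \cref{lem:rays}(b) gives $\kappa$ disjoint sets of radius at most $r$, each avoiding $Y$ and adjacent to every vertex of~$Y$.
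Then $K_{\kappa,\kappa}$ is a depth-$r$ minor of $G$, which contradicts $\kappa/2>\nabla_r(\C)$.
So $J$ has maximum degree at most $c+2^cc\kappa$.

By \cref{thm:order}, the graphs $J$ obtained in this way form a class of polynomial expansion.
Let $b$ and $X$ be given by \cref{thm:degree}.
The components of $J-X$ and the singletons of $X$ form a random partition that keeps each edge of $J$ inside a part with probability at least~$1/2$.
Two vertices of the same part are at distance at most $br$ in~$G$.
It remains to choose one of our $2\kappa-1$ partitions uniformly at random, and to set $\rho:=(b+2)r$.
\end{proof}

\begin{lemma}\label{lem:folner}
For every $\eta\in(0,1)$ there is an integer $R\geq1$ with the following property.
For every non-empty $G\in\C$ with positive edge weights $\gamma$, some non-empty subset $A$ of a ball of radius $R$ satisfies $\gamma(\partial A)\leq\eta\vol(A)$.
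\end{lemma}

\begin{proof}
For $r=3t$, the number $\kappa$ of \cref{lem:partition} is bounded by a polynomial in~$t$.
We can thus choose $t$ such that
\begin{equation}\label{eq:t}
(1-\eta^2)^{t/2}<\frac1{160\,t^2\kappa}.
\end{equation}
Let $\rho$ be given by \cref{lem:partition}, and set $R:=\rho+3t$.
Suppose that $G$ has no set $A$ as required.
In particular, $G$ has no isolated vertex.

We recall the usual proof of Cheeger's inequality; see \cite[Chapter~6]{LP16}.
Let $P$ be the transition operator of the walk.
It is self-adjoint for the inner product $\langle f,g\rangle:=\sum_v\vol(v)f(v)g(v)$.
Let $f\geq0$ be supported on a ball $U$ of radius~$R$.
Integrating over the level sets of $f^2$ and then applying the Cauchy--Schwarz inequality, we get
\begin{align*}
\eta\langle f,f\rangle
&\leq\sum_{uv\in E(G)}\gamma(uv)\,\bigl|f(u)^2-f(v)^2\bigr|\\
&\leq\sqrt{\bigl(\langle f,f\rangle-\langle f,Pf\rangle\bigr)\bigl(\langle f,f\rangle+\langle f,Pf\rangle\bigr)}.
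\end{align*}
Hence $\langle f,Pf\rangle\leq\sqrt{1-\eta^2}\,\langle f,f\rangle$.
For a function $f$ of arbitrary sign, $|\langle f,Pf\rangle|\leq\langle|f|,P|f|\rangle$.
So the submatrix of $P$ indexed by $U$ has operator norm at most $\sqrt{1-\eta^2}$.

Let $\tau$ be given by \cref{lem:walk}, and let $F$ be a part of any outcome of the random partition of \cref{lem:partition}.
A walk of length $\tau$ that starts in $F$ stays in the ball of radius $R$ around a fixed vertex of~$F$.
The norm bound therefore gives
\[
\Pr[x_0\in F\text{ and }x_\tau\in F]\leq(1-\eta^2)^{\tau/2}\Pr[x_0\in F].
\]
Summing over the parts, we see that $x_0$ and $x_\tau$ lie in the same part with probability at most $(1-\eta^2)^{t/2}$.
Now draw the partition independently of the walk.
By \cref{lem:walk,lem:partition}, this probability is at least $1/(160t^2\kappa)$, which contradicts~\eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of \cref{lem:ldd}]
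Give each edge the weight of its tail, so that $\gamma(E(G))\leq d\,w(G)$.
Let $R$ be given by \cref{lem:folner} for $\eta:=\delta/(2d)$.
As long as the current graph is non-empty, find in it a set $A$ as in \cref{lem:folner}, mark the edges of $\partial A$, and delete~$A$.
Such a set is found by minimizing $\gamma(\partial A)-\eta\vol(A)$ subject to $v\in A\subseteq U$, for every ball $U$ of radius $R$ and every $v\in U$.
Each of these minimizations is a minimum cut problem.

At each step, the newly marked edges weigh at most $2\eta$ times as much as the edges that disappear.
The marked edges thus have total weight at most $2\eta\,\gamma(E(G))\leq\delta\,w(G)$.
Let $X$ be the set of their tails.
Then $w(X)\leq\delta\,w(G)$, and every component of $G-X$ is contained in one of the sets~$A$.
\end{proof}

\section{Graphs without Local Constellations}\label{sec:depth}

We now show that local constellations are the only remaining obstacle.
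The induction requires a version in which only a prescribed set $L$ has to be cleared.
Treedepth relative to a set appears in~\cite{HLMR24}, and nested layerings were used to bound treedepth in~\cite{DS20}.

\begin{lemma}\label{lem:depth}
For all $s\geq0$ and $\eps\in(0,1)$ there is $r=r(s,\eps)$ such that for every $m\geq1$ there is $q=q(s,\eps,m)$ with the following property.
Let $G\in\C$ be a weighted graph and let $L\subseteq V(G)$.
Suppose that $G$ has no $r$-local $(s,m)$-constellation whose rows all meet~$L$.
Then one can efficiently find a set $X$ such that $w(X)\leq\eps\,w(G)$ and $L$ can be cleared in $q$ rounds in $G-X$.
\end{lemma}

\begin{proof}
We use induction on~$s$.
For $s=0$, take $r:=1$.
The hypothesis then says that $|L|<m$, so $X:=\emptyset$ and $q:=m$ work.

Let $s\geq1$, and let $R$ be given by \cref{lem:ldd} for $\delta=\eps/2$.
Set
\[
\eps':=\frac{\eps}{2(R+1)},\qquad r':=r(s-1,\eps'),\qquad r:=r'+R.
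\]
Given $m$, set
\[
\Delta:=s+(2R+1)m,\qquad m':=\Delta^R+1,\qquad q':=q(s-1,\eps',m'),\qquad q:=(R+1)q'.
\]

Let $X_0$ be the set given by \cref{lem:ldd}, and let $D$ be the vertex set of a component of $G-X_0$ that meets~$L$.
Since $D$ lies in a ball of radius $R$, there is a rooted subtree $T$ of $G$ of depth at most $R$ that contains $L\cap D$ and has all its leaves in~$L$.
This tree may leave~$D$.
For $0\leq i\leq R$, let $T_i$ be the set of its nodes at depth $i$, and let $D_i:=D\setminus(T_0\cup\dots\cup T_{i-1})$.

\begin{claim}\label{clm:drop}
The graph $G[D_i]$ has no $r'$-local $(s-1,m')$-constellation whose rows all meet~$T_i$.
\end{claim}

\begin{proof}
Suppose that it has one, with set of star vertices~$Z$.
Pick $x_B\in B\cap T_i$ for each row~$B$.
These are more than $\Delta^i$ distinct nodes at depth~$i$.
So some node $z$ of depth less than $i$ has at least $\Delta$ children whose subtrees contain some~$x_B$.
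As $z\notin D_i$, the node $z$ belongs neither to $Z$ nor to any row.

For $\Delta$ of these children, choose such a row $B$, and let $Q_B$ be the vertex set of a path of $T$ that descends from the child through $x_B$ to a leaf.
The sets $Q_B$ are pairwise disjoint and avoid~$z$.
Each has at most $R$ vertices, meets $L$, and contains a neighbor of~$z$.

At most $s-1$ of the sets $Q_B$ meet $Z$, and we discard the corresponding rows.
On the remaining chosen rows, draw an arc from $B$ to $B'\neq B$ whenever $Q_B$ meets~$B'$.
Every out-degree is at most $R$, so the underlying graph is $(2R+1)$-colorable.
We can therefore select $m$ rows with no arc between them.

The corresponding sets $B\cup Q_B$ are pairwise disjoint, connected, and of size at most $r'+R=r$.
They all meet $L$, avoid $Z\cup\{z\}$, and contain a neighbor of every vertex of $Z\cup\{z\}$.
This is an $r$-local $(s,m)$-constellation in $G$ whose rows all meet $L$, a contradiction.
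\end{proof}

By \cref{clm:drop} and the induction hypothesis, we find a set $X_{D,i}$ of weight at most $\eps'w(D)$ such that $T_i\cap D$ can be cleared in $q'$ rounds in $G[D_i]-X_{D,i}$.
Let $X$ be the union of $X_0$ and of all the sets $X_{D,i}$.
Then
\[
w(X)\leq\frac\eps2\,w(G)+(R+1)\eps'\,w(G)=\eps\,w(G).
\]

In $G[D]-X$ we clear $T_0,T_1,\dots,T_R$ in this order.
When we reach $T_i$, the current graph is an induced subgraph of $G[D_i]-X_{D,i}$, so $q'$ further rounds suffice.
This clears $L\cap D$ in $q$ rounds, and distinct components $D$ are treated in parallel.

Finally, the recursion has depth $s$, and each vertex is passed to at most $R+1$ recursive calls at each step.
The procedure is therefore efficient.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of \cref{thm:weighted}]
By \cref{thm:DN}, the class $\C$ has polynomial expansion.
We may assume that $\eps<1$.
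We choose the constants in the following order:
\begin{compactitem}
\item $s$ from \cref{lem:break}, applied with $\eps/2$;
\item $r:=r(s,\eps/2)$ from \cref{lem:depth};
\item $m$ from \cref{lem:break}, for this value of $r$;
\item $q:=q(s,\eps/2,m)$ from \cref{lem:depth}.
\end{compactitem}
\Cref{lem:break} gives a set $X_1$ such that $G-X_1$ has no $r$-local $(s,m)$-constellation.
\Cref{lem:depth}, applied to $G-X_1$ with $L=V(G)\setminus X_1$, gives a set $X_2$ such that $G-(X_1\cup X_2)$ has treedepth at most~$q$.
Each of the two sets has weight at most $\frac\eps2 w(G)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main} and \cref{cor:ptas}]
We use the standard multiplicative weights argument.
Let $G\in\C$ have $n\geq2$ vertices, and set $\delta:=\eps/3$ and $K:=\lceil\delta^{-1}\log_2n\rceil$.
Start with unit weights.
For $j=1,\dots,K$, let $X_j$ be given by \cref{thm:weighted} for $\delta$ and the current weights, and then double the weight of every vertex of~$X_j$.

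The final total weight is at most $n(1+\delta)^K\leq n\,2^{2\delta K}$.
A vertex that lies in $a$ of the sets has final weight $2^a$, so
\[
a\leq\log_2n+2\delta K\leq\eps K.
\]
Thus $X_j$, for a uniformly random $j$, witnesses fractional treewidth-fragility.
The list $X_1,\dots,X_K$ is computed efficiently, and \cref{cor:ptas} follows as explained in the introduction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker94}
B.~S. Baker.
\newblock Approximation algorithms for NP-complete problems on planar graphs.
\newblock {\em J. ACM}, 41(1):153--180, 1994.

\bibitem{Bonamy24}
M.~Bonamy, \'E.~Bonnet, H.~D\'epr\'es, L.~Esperet, C.~Geniet, C.~Hilaire, S.~Thomass\'e, and A.~Wesolek.
\newblock Sparse graphs with bounded induced cycle packing number have logarithmic treewidth.
\newblock {\em J. Combin. Theory Ser. B}, 167:215--249, 2024.

\bibitem{BC26}
\'E.~Bonnet and Y.~Chang.
\newblock QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators.
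\newblock arXiv:2610.16025, 2026.

\bibitem{BDH25}
\'E.~Bonnet, B.~Duhamel, and R.~Hickingbotham.
\newblock Excluding a forest induced minor.
\newblock arXiv preprint, 2025.

\bibitem{BH25}
\'E.~Bonnet and R.~Hickingbotham.
\newblock Induced minors and region intersection graphs.
\newblock arXiv preprint, 2025.

\bibitem{CHS16}
M.~Chudnovsky, S.~Hajebi, and S.~Spirkl.
\newblock Induced subgraphs and tree decompositions XVI. Complete bipartite induced minors.
\newblock {\em J. Combin. Theory Ser. B}, 176:287--318, 2026.

\bibitem{CS89}
K.~L. Clarkson and P.~W. Shor.
\newblock Applications of random sampling in computational geometry, II.
\newblock {\em Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{Davies22}
J.~Davies.
\newblock Oberwolfach report 1/2022, 2022.

\bibitem{DRSW26}
J.~Davies, P.~Rz\k{a}\.zewski, J.~Spalding-Jamieson, and B.~Walczak.
\newblock Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs.
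\newblock arXiv:2610.23792, 2026.

\bibitem{DeVos04}
M.~DeVos, G.~Ding, B.~Oporowski, D.~P. Sanders, B.~Reed, P.~Seymour, and D.~Vertigan.
\newblock Excluding any graph as a minor allows a low tree-width 2-coloring.
\newblock {\em J. Combin. Theory Ser. B}, 91(1):25--41, 2004.

\bibitem{Dvorak13}
Z.~Dvo\v{r}\'ak.
\newblock Constant-factor approximation of the domination number in sparse graphs.
\newblock {\em European J. Combin.}, 34(5):833--840, 2013.

\bibitem{Dvorak16}
Z.~Dvo\v{r}\'ak.
\newblock Sublinear separators, fragility and subexponential expansion.
\newblock {\em European J. Combin.}, 52:103--119, 2016.

\bibitem{Dvorak18}
Z.~Dvo\v{r}\'ak.
\newblock On classes of graphs with strongly sublinear separators.
\newblock {\em European J. Combin.}, 71:1--11, 2018.

\bibitem{Dvorak22}
Z.~Dvo\v{r}\'ak.
\newblock On weighted sublinear separators.
\newblock {\em J. Graph Theory}, 2022. arXiv:2007.11853.

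\bibitem{DGLTU22}
Z.~Dvo\v{r}\'ak, D.~Gon\c{c}alves, A.~Lahiri, J.~Tan, and T.~Ueckerdt.
\newblock On comparable box dimension.
\newblock In {\em Proc. SoCG}, 2022.

\bibitem{DL21}
Z.~Dvo\v{r}\'ak and A.~Lahiri.
\newblock Approximation schemes for bounded distance problems on fractionally treewidth-fragile graphs.
\newblock In {\em Proc. ESA}, 2021.

\bibitem{DN16}
Z.~Dvo\v{r}\'ak and S.~Norin.
\newblock Strongly sublinear separators and polynomial expansion.
\newblock {\em SIAM J. Discrete Math.}, 30(2):1095--1101, 2016.

\bibitem{DS20}
Z.~Dvo\v{r}\'ak and J.-S. Sereni.
\newblock On fractional fragility rates of graph classes.
\newblock {\em Electron. J. Combin.}, 27(4), 2020.

\bibitem{GW01}
B.~G\"artner and E.~Welzl.
\newblock A simple sampling lemma: analysis and applications in geometric optimization.
\newblock {\em Discrete Comput. Geom.}, 25(4):569--590, 2001.

\bibitem{HQ17}
S.~Har-Peled and K.~Quanrud.
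\newblock Approximation algorithms for polynomial-expansion and low-density graphs.
\newblock {\em SIAM J. Comput.}, 46(6):1712--1744, 2017.

\bibitem{Hickingbotham25}
R.~Hickingbotham.
\newblock Induced minors, asymptotic dimension, and Baker's technique.
\newblock arXiv preprint, 2025.

\bibitem{HLMR24}
J.~Hodor, H.~La, P.~Micek, and C.~Rambaud.
\newblock Quickly excluding an apex-forest.
\newblock arXiv preprint, 2024.

\bibitem{KL24}
T.~Korhonen and D.~Lokshtanov.
\newblock Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition.
\newblock In {\em Proc. SODA}, pages 5249--5275, 2024.

\bibitem{KO04}
D.~K\"uhn and D.~Osthus.
\newblock Induced subdivisions in $K_{s,s}$-free graphs of large average degree.
\newblock {\em Combinatorica}, 24:287--304, 2004.

\bibitem{LP16}
R.~Lyons and Y.~Peres.
\newblock {\em Probability on Trees and Networks}.
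\newblock Cambridge University Press, 2016.

\bibitem{Munaro26}
A.~Munaro.
\newblock Clique-dependent strongly sublinear treewidth and strongly sublinear tree-independence number.
\newblock arXiv:2609.24684, 2026.

\bibitem{Pohoata14}
C.~Pohoata.
\newblock Unavoidable induced subgraphs of large graphs.
\newblock Senior thesis, Princeton University, 2014.

\bibitem{Zhu09}
X.~Zhu.
\newblock Colouring graphs with bounded generalized colouring number.
\newblock {\em Discrete Math.}, 309(18):5562--5568, 2009.

\end{thebibliography}

\end{document}
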